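\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[The attractor of forced critical SQG]{A short proof of the existence and finite dimensionality of the attractor for forced critical SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
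\newcommand{\tth}{\widetilde\theta}
\newcommand{\hn}[2]{\|#1\|_{H^{#2}}}
\newcommand{\lp}[2]{\|#1\|_{L^{#2}}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Constantin, Tarfulea and Vicol that the critical surface quasi-geostrophic equation (SQG) with force in $L^\infty\cap H^1$ is globally well posed in $H^1$ and has a compact global attractor of finite fractal dimension. The proof uses one maximum principle. It shows that solutions acquire the modulus of continuity $\eps\log(1+e^{A/t}\sqrt{|h|})$, where $\eps$ is universal and $A$ depends only on the $L^2$ norm of the data and the $L^\infty$ norm of the force. This takes the solution from $L^2$ to $C^{1/2}$ in a single step, and the rest follows from energy estimates and a covering argument. The proof also shows that the attractor is bounded in $H^2$, that it attracts bounded sets uniformly, and that its dimension is at most singly exponential in the force.
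\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A dissipative evolution has finite dimensional long time behavior when its solutions forget their data in a strong norm, and the small scales of the difference of two solutions are damped. For a critical quasilinear equation the first property is the hard one, since the nonlinearity is as strong as the dissipation at every scale. It is usually reached through a chain of function spaces, with a separate argument for each link. In this paper we show that for critical SQG one comparison argument replaces most of that chain.

We consider
\begin{equation}\label{eq:SQG}
\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda\theta=f,\qquad
u=\cR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,\qquad \theta(\cdot,0)=\theta_0,
\end{equation}
on $\TT^2=\RR^2/(2\pi\ZZ)^2$, where $\Lambda=(-\Delta)^{1/2}$ and $\kappa>0$. The datum $\theta_0\in H^1$ and the time-independent force $f\in L^\infty\cap H^1$ have zero mean.

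Global regularity without force was proved by Kiselev, Nazarov and Volberg \cite{KNV07}, who found a preserved modulus of continuity, and by Caffarelli and Vasseur \cite{CV10}, who used De Giorgi iteration. Further proofs rest on duality \cite{KN09} and on nonlinear lower bounds for $\Lambda$ \cite{CV12}. Lipschitz forces were treated in \cite{FPV09}.

Constantin, Tarfulea and Vicol \cite[Theorems 4.5, 5.1, 5.2 and 6.4]{CTV15} proved that \eqref{eq:SQG} is globally well posed and has a compact global attractor of finite fractal dimension. Their argument starts from the local theory in $H^1$ \cite{Miu06,Ju07} and builds absorbing balls in $L^\infty$, $C^\alpha$, $H^1$ and $H^{3/2}$ in turn. The exponent $\alpha$ is small and depends on the size of the solution, so the H\"older estimate is run twice. The dimension is bounded by differentiating the solution map and following volume elements. Constantin, Coti Zelati and Vicol \cite{CCZV16} added a De Giorgi step and showed that bounded subsets of $H^1$ are attracted uniformly. For attractors of weak solutions see \cite{CD14,CZK15}, and for bounded domains see \cite{AL24}.

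The shortest proof of the regularity part that we know is due to Caselli \cite{Cas26}, and concerns smooth data and $f=0$. It derives the pointwise bounds of \cite{CTV15} from an extension formula for $\phi\Lambda\phi-\frac12\Lambda\phi^2$. It keeps three successive maximum principles: for $\theta$, for a $C^\alpha$ seminorm with small $\alpha$, and for $\nabla\theta$.

Here we reprove the main results of \cite{CTV15} under the same hypotheses: global regularity (Theorem~\ref{thm:global}), the absorbing ball (Theorem~\ref{thm:absorbing}), the existence of the attractor (Theorem~\ref{thm:attractor}), and the bound on its dimension (Theorem~\ref{thm:dimension}). The uniform attraction of \cite{CCZV16} comes with no extra work. Our bounds are singly exponential in $\lp f\infty$, while those of \cite{CTV15} are doubly exponential. We quote no result about SQG. The outside facts we use are listed in Section~\ref{sec:prelim}.

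The main idea is the following. Suppose that $\theta$ touches a modulus of continuity $\omega$ at the points $x$ and $x+h$, and that $\omega$ grows no faster than a square root. Then the increments of both $\theta$ and $u$ between these points are at most $C|h|d$, where $d=\Lambda\theta(x+h)-\Lambda\theta(x)$ is the dissipation itself (Lemma~\ref{lem:contact}). Hence the dissipation beats the transport as soon as $\rho\,\omega'(\rho)\le c\kappa$, however large $\theta$ may be. A small multiple of a logarithm has this property. Moreover, $d$ is at least quadratic in the increment of $\theta$. This allows the modulus to start from infinity at $t=0$, so that no regularity of the data enters (Theorem~\ref{thm:modulus}). We need neither an $L^\infty$ estimate, nor a pointwise identity for $\phi\Lambda\phi$, nor a maximum principle for $\nabla\theta$.

Each ingredient has a precedent. The first-contact argument is that of \cite{KNV07}. Kiselev used time-dependent moduli for rough data \cite[Section 4]{Kis10}, and absorbed part of the velocity increment into the dissipation \cite[Section 5]{Kis11}. The latter idea was used in \cite{DKSV14} with a piecewise defined modulus which, for critical dissipation, is logarithmic at large separations. That work is the closest to our Theorem~\ref{thm:modulus}. Related estimates at a contact pair, for another velocity law, appear in \cite[Section 4]{EPM26}. The quadratic bound on $d$ is a nonlinear lower bound in the sense of \cite{CV12}, and the Poisson semigroup is used to treat $\theta$ and $u$ together in \cite{Cas26}. What we add is the form and the short proof of Lemma~\ref{lem:contact}, and a single explicit modulus that does the work of all the earlier stages.

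In the second part of the paper, one smoothing estimate for differences of solutions (Proposition~\ref{prop:difference}) gives both an $H^2$ bound and the dimension bound. Differentiability of the solution map is not needed, and we do not reprove it. The covering argument goes back to Ladyzhenskaya \cite{Lad82}, and a version of it was applied to SQG in \cite{AL24}. Backward uniqueness is needed only to make the flow on the attractor invertible. We prove it with the classical Dirichlet quotient \cite{AN67,BT73}.

\section{Preliminaries}\label{sec:prelim}

Functions on $\TT^2$ are identified with their periodic extensions, and solutions and data are real with zero mean. The $L^p$ norms and the $L^2$ inner product $\la\cdot,\cdot\ra$ refer to normalized measure. We write
\[
\hn\phi s=\lp{\Lambda^s\phi}2,\qquad \delta_h\phi(x)=\phi(x+h)-\phi(x),\qquad
[\phi]_{C^{1/2}}=\sup_{h\ne0}|h|^{-1/2}\lp{\delta_h\phi}\infty .
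\]
We let $J_r$ be a standard mollifier at scale $r$, and $P_N$ the projection on the Fourier modes $|k|\le N$. The letter $C$ denotes a universal constant that may change, while $c_1,c_2,\dots$ are fixed universal constants, all at least $1$.

\begin{remark}[\bf Scaling]\label{rem:scaling}
If $\theta$ solves \eqref{eq:SQG}, then $\kappa^{-1}\theta(x,t/\kappa)$ solves it with dissipation coefficient $1$ and force $\kappa^{-2}f$. We therefore take $\kappa=1$ from now on.
\end{remark}

By Parseval's identity, $\hn\phi s$ is nondecreasing and log-convex in $s$, and $\cR^\perp$ preserves each of these norms. We use the Sobolev inequalities $\lp\phi4\le C\hn\phi{1/2}$ and $\lp\phi\infty+[\phi]_{C^{1/2}}\le C\hn\phi{3/2}$. They imply
\begin{equation}\label{eq:product}
\lp{\cR^\perp\phi\cdot\nabla\psi}2\le C\hn\phi{1/2}\hn\psi{3/2},\qquad
\hn{\cR^\perp\phi\cdot\nabla\psi}1\le C\hn\phi{3/2}\hn\psi2 .
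\end{equation}
We also use the classical formula (see e.g.\ \cite{CC04}), valid for smooth periodic $\phi$,
\begin{equation}\label{eq:Lambda}
\Lambda\phi(x)=\frac1{2\pi}\,P.V.\int_{\RR^2}\frac{\phi(x)-\phi(x+y)}{|y|^3}\,dy .
\end{equation}

It is convenient to extend a function and its velocity to the upper half space together. We set
\[
U[\phi](x,r)=\big(e^{-r\Lambda}\phi,\ e^{-r\Lambda}\cR^\perp\phi\big)(x)\in\RR^3,\qquad r\ge0 .
\]

\begin{proposition}[\bf Harmonic extension]\label{prop:extension}
For smooth $\phi$ of zero mean and $r>0$ we have
\begin{align}
|\nabla_{x,r}U[\phi](x,r)|&\le C\int_{\RR^2}\frac{|\phi(x)-\phi(x+y)|}{(|y|+r)^3}\,dy,\label{eq:gradU}\\
|U[\phi](x,r)|&\le Cr^{-1}\lp\phi2 .\label{eq:UL2}
\end{align}
\end{proposition}

\begin{proof}
We have $U[\phi]=(-\partial_r,\nabla^\perp)\Lambda^{-1}e^{-r\Lambda}\phi$, and $|\xi|^{-1}e^{-r|\xi|}$ is the Fourier transform in $y$ of $G(y,r)=(2\pi)^{-1}(|y|^2+r^2)^{-1/2}$. So each entry of $\nabla_{x,r}U[\phi]$ is, up to sign, the convolution over $\RR^2$ of $\phi$ with a second derivative of $G$. Such a kernel is bounded by $C(|y|+r)^{-3}$. Its integral is zero, because its Fourier transform is $O(|\xi|)$. This gives \eqref{eq:gradU}. The bound \eqref{eq:UL2} follows from Cauchy--Schwarz and $\sum_{k\neq0}e^{-2r|k|}\le Cr^{-2}$.
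\end{proof}

By a \emph{modulus} we mean a nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ such that $\omega(\rho)/\sqrt\rho$ is nonincreasing. We say that $\phi$ \emph{obeys} $\omega$ if $|\delta_h\phi(x)|\le\omega(|h|)$ for all $x$ and all $h\in\RR^2\setminus\{0\}$. Since $\omega(|y|)\le\omega(r)(1+|y|/r)^{1/2}$, it follows from \eqref{eq:gradU} that
\begin{equation}\label{eq:gradU:omega}
|\nabla_{x,r}U[\phi](x,r)|\le C\,\frac{\omega(r)}r\qquad\text{if $\phi$ obeys $\omega$.}
\end{equation}

The last preliminary expresses the fact that $C^{1/2}$ is a subcritical space. It is proved by integration by parts in Appendix~\ref{app:inequalities}.

\begin{proposition}[\bf Bound on the nonlinear term]\label{prop:nonlinear}
Let $\theta\in H^2$, $u=\cR^\perp\theta$ and $[\theta]_{C^{1/2}}\le K$. Then
\begin{equation}\label{eq:nonlinear}
\hn\theta{3/2}\le CK^{1/3}\hn\theta2^{2/3},\qquad
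|\la\nabla(u\cdot\nabla\theta),\nabla\Lambda\theta\ra|\le CK^{4/3}\hn\theta2^{5/3}.
\end{equation}
\end{proposition}

\section{Global regularity for the forced equation}\label{sec:global}

The only a priori information we use is the $L^2$ energy estimate. Pairing \eqref{eq:SQG} with $\theta$ gives
\begin{equation}\label{eq:L2}
\lp{\theta(t)}2\le e^{-t}\lp{\theta_0}2+(1-e^{-t})\lp f\infty .
\end{equation}
Throughout this section $E$ is any number such that
\[
E\ge\max\{1,\lp{\theta_0}2,\lp f\infty\},
\]
so that $\lp{\theta(t)}2\le E$ for all $t$. We begin with a statement about a single function.

\begin{lemma}[\bf Dissipation at a contact pair]\label{lem:contact}
Let $\theta$ be smooth with zero mean, and let $u=\cR^\perp\theta$. Assume that $\theta$ obeys a modulus $\omega$, and that $\delta_h\theta(x)=\omega(|h|)$ for some $x$ and $h\ne0$. Then $d=\Lambda\delta_h\theta(x)$ satisfies
\begin{equation}\label{eq:contact}
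\max\{\omega(|h|),|\delta_hu(x)|\}\le c_1|h|\,d,\qquad \omega(|h|)^2\le c_1\lp\theta2\,d .
\end{equation}
\end{lemma}

\begin{proof}
The function $\delta_h\theta$ has a global maximum at $x$, so for $\phi=\delta_h\theta$ the integrand in \eqref{eq:Lambda} is nonnegative. Comparing \eqref{eq:Lambda} with \eqref{eq:gradU}, we find that $|\partial_rU[\delta_h\theta](x,r)|\le Cd$ for all $r>0$. Since $U[\delta_h\theta]=\delta_hU[\theta]$, this gives
\[
X:=\big|\big(\omega(|h|),\delta_hu(x)\big)\big|=|U[\delta_h\theta](x,0)|\le Crd+|\delta_hU[\theta](x,r)| .
\]
First take $r=N|h|$ with $N\ge1$. By \eqref{eq:gradU:omega} the last term is at most $C|h|\omega(r)/r\le CN^{-1/2}\omega(|h|)$. For a large universal $N$ this is at most $X/2$, and so $X\le C|h|d$. In particular $d>0$. Next take $r=(\lp\theta2/d)^{1/2}$ and bound the last term by \eqref{eq:UL2}. This gives $X^2\le C\lp\theta2\,d$.
\end{proof}

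\begin{theorem}[\bf From $L^2$ to $C^{1/2}$]\label{thm:modulus}
Let $\theta$ be a smooth solution of \eqref{eq:SQG} on $\TT^2\times[0,T]$. Set $\eps=1/c_1$ and $A=25c_1^3E$. Then for $0<t\le\min\{T,1\}$ the function $\theta(t)$ obeys the modulus
\[
\omega(\rho,t)=\eps\log\big(1+e^{A/t}\sqrt\rho\,\big).
\]
Consequently,
\begin{equation}\label{eq:Holder}
[\theta(t)]_{C^{1/2}}\le e^{A/\min\{t,1\}}\qquad\text{for }0<t\le T .
\end{equation}
\end{theorem}

\begin{proof}
The bound \eqref{eq:Holder} follows from the first claim because $\log(1+s)\le s$. For $t>1$ we restart at time $t-1$, with the same $E$. So let $T\le1$. Since $\log(1+s)/s$ decreases, $\omega(\cdot,t)$ is a modulus. We also have
\begin{equation}\label{eq:omega}
0\le\rho\,\partial_\rho\omega\le\eps/2,\qquad \partial_t\omega\ge-A/t^2 .
\end{equation}

We claim that $\delta_h\theta(x,t)<\omega(|h|,t)$ for all $x$, $h\ne0$ and $0<t\le T$. By smoothness $|\delta_h\theta|\le C_\theta\min\{|h|,1\}$, while $\omega(\rho,t)\ge\eps\log(1+\sqrt\rho)$. So the claim holds at all times when $h$ is outside some compact annulus. On that annulus it holds for small $t$, because $\omega\to\infty$ as $t\to0$. If the claim fails, there is therefore a first time $t>0$ at which $\delta_h\theta(x,t)=\omega(|h|,t)$ for some $x$ and $h\ne0$. At this time $\theta$ obeys $\omega(\cdot,t)$, and Lemma~\ref{lem:contact} applies. We bound $d=\Lambda\delta_h\theta(x,t)$ from above and from below.

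At the contact pair we have $\nabla\theta(x+h)=\nabla\theta(x)=\partial_\rho\omega\,h/|h|$ and $\partial_t\delta_h\theta\ge\partial_t\omega$. The equation, \eqref{eq:contact} and \eqref{eq:omega} give
\[
-\frac A{t^2}\le\partial_t\delta_h\theta=-\partial_\rho\omega\,\frac h{|h|}\cdot\delta_hu-d+\delta_hf\le-\frac d2+2E .
\]
Since $E\le A/t^2$, we obtain $d\le6A/t^2$.

Now put $a=A/t$, and note that $\omega(e^{-a},t)\ge\eps a/2$. If $|h|\ge e^{-a}$, the second bound in \eqref{eq:contact} gives $d\ge\eps^3a^2/(4E)$. If $|h|\le e^{-a}$, the first bound and the monotonicity of $\omega/\rho$ give $d\ge\eps^2ae^a/2\ge\eps^2a^2/2$. In both cases
\[
d\ge\frac{\eps^3a^2}{4E}=\frac{25}4\,\frac A{t^2},
\]
which contradicts the upper bound.
\end{proof}

The criticality of the equation has now been dealt with. The remaining estimates are energy estimates.

\begin{theorem}[\bf Global regularity]\label{thm:global}
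Let $\theta_0\in H^1$ and $f\in L^\infty\cap H^1$. Then \eqref{eq:SQG} has a solution
\[
\theta\in C([0,\infty);H^1)\cap L^2_{loc}([0,\infty);H^{3/2}),
\]
which is unique among weak solutions in $L^\infty_{loc}([0,\infty);H^1)$. It satisfies \eqref{eq:L2} and, for every $t>0$,
\begin{equation}\label{eq:smoothing}
\hn{\theta(t)}{3/2}^2+\int_t^{t+1}\hn{\theta(s)}2^2\,ds\le e^{c_2E/\min\{t,1\}}+4\hn f1^2 .
\end{equation}
In particular $\theta\in L^\infty([0,\infty);H^1)$. If $\theta_0$ and $f$ are smooth, then so is $\theta$.
\end{theorem}

\begin{proof}
\emph{Step 1: local smooth solutions.} Let $\theta_0$ and $f$ be smooth, and let $m\ge2$ be an integer. Since $\nabla\cdot u=0$, the Leibniz rule bounds the nonlinear term in the $H^m$ energy identity by
\[
C_m\hn\theta m\sum_{j=1}^m\lp{\nabla^ju}4\lp{\nabla^{m+1-j}\theta}4\le C_m\hn\theta m\hn\theta{3/2}\hn\theta{m+1/2}.
\]
Here we used $H^{1/2}\subset L^4$ and interpolation. The dissipation absorbs the last factor, and we get
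\[
\frac d{dt}\hn\theta m^2\le C_m\hn\theta{3/2}^2\hn\theta m^2+\hn fm^2 .
\]
The same inequality holds for the Galerkin approximations. The case $m=2$ bounds them in $H^2$ on an interval that depends only on $\hn{\theta_0}2$ and $\hn f2$, and they are then bounded in every $H^m$ on that interval. We obtain a smooth solution, which continues for as long as $\hn\theta{3/2}$ stays bounded.

\emph{Step 2: the bound \eqref{eq:smoothing} for smooth solutions.} Fix $t>0$ in the interval of existence, and put $\sigma=\frac12\min\{t,1\}$ and $K=e^{A/\sigma}\ge1/\sigma$. By \eqref{eq:Holder} we have $[\theta]_{C^{1/2}}\le K$ from time $t-\sigma$ on. Take the $H^1$ inner product of \eqref{eq:SQG} with $\Lambda\theta$. By \eqref{eq:nonlinear} and Young's inequality,
\begin{equation}\label{eq:H32}
\frac d{dt}\hn\theta{3/2}^2+\hn\theta2^2\le CK^8+2\hn f1^2
\end{equation}
from time $t-\sigma$ on. Let $s$ be the time elapsed since $t-\sigma$. The first bound in \eqref{eq:nonlinear} gives $3s^2\hn\theta{3/2}^2\le s^3\hn\theta2^2+CK^2$, and therefore
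\[
\frac d{ds}\Big(s^3\hn\theta{3/2}^2\Big)\le CK^2+s^3\big(CK^8+2\hn f1^2\big).
\]
Integrating over $0\le s\le\sigma$, we find $\hn{\theta(t)}{3/2}^2\le CK^8+\hn f1^2$. By Step 1 the solution is global. Integrating \eqref{eq:H32} over $[t,t+1]$ completes the proof of \eqref{eq:smoothing}.

\emph{Step 3: data in $H^1$.} Let $\theta^n$ be the smooth solution with datum $J_{1/n}\theta_0$ and force $J_{1/n}f$. Mollification increases none of the norms involved, so \eqref{eq:L2} and \eqref{eq:smoothing} hold uniformly in $n$. It remains to control $\theta^n$ near $t=0$. Given $\eta>0$, choose a smooth function $\phi(x)$ with $\hn{\theta_0-\phi}1<\eta$. Then $v=\theta^n-\phi$ satisfies $\hn{v(0)}1<\eta$ for large $n$, and
\[
\partial_tv+u^n\cdot\nabla v+\Lambda v=J_{1/n}f-\Lambda\phi-u^n\cdot\nabla\phi,\qquad u^n=\cR^\perp(v+\phi).
\]
The only cubic term in the $H^1$ energy identity is at most $\int|\nabla\cR^\perp v||\nabla v|^2$. Hence
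\[
\frac12\frac d{dt}\hn v1^2+\hn v{3/2}^2\le c_3\hn v1\hn v{3/2}^2+C_{\phi,f}\big(1+\hn v1^2\big).
\]
Let $\eta\le1/(4c_3)$. As long as $\hn v1\le2\eta$, the cubic term is at most half of the dissipation. So there is $T_\eta>0$, independent of $n$, such that
\begin{equation}\label{eq:short}
\hn{v(t)}1^2+\int_0^t\hn v{3/2}^2\,ds\le4\eta^2\qquad\text{for }0\le t\le T_\eta .
\end{equation}
Thus for every $T$ the sequence $\theta^n$ is bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^{3/2})$, and by \eqref{eq:product} the sequence $\partial_t\theta^n$ is bounded in $L^2(0,T;L^2)$. By the Arzel\`a--Ascoli theorem a subsequence converges in $C([0,T];L^2)$ for every $T$. The limit $\theta$ solves \eqref{eq:SQG} and inherits all of these bounds. It is continuous in $H^1$ for $t>0$, by interpolation between $L^2$ and $H^{3/2}$. It is continuous at $t=0$ because \eqref{eq:short} gives $\hn{\theta(t)-\theta_0}1\le3\eta$ for $t\le T_\eta$.

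\emph{Step 4: uniqueness.} Let $\tth$ be a solution as just constructed, and let $\theta\in L^\infty_{loc}([0,\infty);H^1)$ be any weak solution. The difference $w=\theta-\tth$ solves
\begin{equation}\label{eq:w}
\partial_tw+\Lambda w+u\cdot\nabla w+\cR^\perp w\cdot\nabla\tth=0 .
\end{equation}
Since $L^{4/3}\subset H^{-1/2}$, each term lies in $L^\infty_{loc}H^{-1/2}$, and we may pair the equation with $w$. Using \eqref{eq:product} we get
\begin{equation}\label{eq:wL2}
\frac d{dt}\lp w2^2+\hn w{1/2}^2\le C\hn\tth{3/2}^2\lp w2^2 .
\end{equation}
By Gr\"onwall's inequality, $w(0)=0$ implies $w=0$.
\end{proof}

\section{Existence of the global attractor}\label{sec:attractor}

Theorem~\ref{thm:global} defines a semigroup $S(t)\theta_0=\theta(t)$ on $H^1$. Each map $S(t)$ is continuous. Indeed, if the data converge in $H^1$, then at a time $t>0$ the solutions converge in $L^2$ by \eqref{eq:wL2} and are bounded in $H^{3/2}$ by \eqref{eq:smoothing}, so they converge in $H^1$. We set
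\begin{equation}\label{eq:Mf}
M_f^2=e^{c_2(1+\lp f\infty)}+4\hn f1^2 .
\end{equation}

\begin{theorem}[\bf Global attractor]\label{thm:attractor}
Let $f\in L^\infty\cap H^1$. There is a nonempty compact connected set $\cA\subset H^1$ with the following properties.
\begin{itemize}
\item[(i)] The maps $S(t)$ restrict to homeomorphisms of $\cA$. They thus extend to a group on $\cA$, and $S(t)\cA=\cA$ for all $t\in\RR$.
\item[(ii)] If $B\subset H^1$ is bounded in $L^2$, then $\sup_{\theta_0\in B}\operatorname{dist}_{H^1}(S(t)\theta_0,\cA)\to0$ as $t\to\infty$. If also $S(t)B=B$ for all $t\ge0$, then $B\subset\cA$.
\item[(iii)] With $M_\cA=CM_f^4$ we have $\hn\theta{3/2}\le\hn\theta2\le M_\cA$ for all $\theta\in\cA$. In particular, $\frac1T\int_t^{t+T}\hn{S(s)\theta}2^2\,ds\le M_\cA^2$ for all $t\in\RR$ and $T>0$.
\end{itemize}
\end{theorem}

The proof is given at the end of the section, after three auxiliary statements. We call a solution \emph{$M$-bounded} if
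\[
\hn{\theta(t)}{3/2}\le M\quad\text{and}\quad\int_t^{t+1}\hn{\theta(s)}2^2\,ds\le M^2\qquad\text{for all }t\ge0 .
\]
By \eqref{eq:product} such a solution has $\partial_t\theta\in L^2_{loc}H^1$, which justifies the computations below.

\begin{proposition}[\bf Smoothing of differences]\label{prop:difference}
Let $M\ge1$ and $\tau=M^{-2}$. The difference $w=\theta-\tth$ of two $M$-bounded solutions satisfies
\begin{equation}\label{eq:difference}
\lp{w(\tau)}2+\tau\hn{w(\tau)}1\le c_4\lp{w(0)}2 .
\end{equation}
\end{proposition}

\begin{proof}
In the $H^1$ energy identity for \eqref{eq:w}, the transport terms are bounded by
\begin{align*}
&\int\Big(|\nabla u||\nabla w|+|\nabla\cR^\perp w||\nabla\tth|+|\cR^\perp w||\nabla^2\tth|\Big)|\nabla w|\\
&\qquad\le C\Big(M\hn w1+\hn\tth2\hn w{1/2}\Big)\hn w{3/2}.
\end{align*}
It follows that
\[
\frac d{dt}\hn w1^2+\hn w{3/2}^2\le CM^2\hn w1^2+C\hn\tth2^2\hn w{1/2}^2 .
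\]
Let $Y=\lp w2^2+t^2\hn w1^2$. By interpolation, $2t\hn w1^2\le\hn w{1/2}^2+t^2\hn w{3/2}^2$ and $t\hn w{1/2}^2\le Y$. Together with \eqref{eq:wL2} this gives
\[
Y'\le C\big(M^2+t\hn\tth2^2\big)Y .
\]
The integral of the bracket over $[0,\tau]$ is at most $2\tau M^2=2$, so $Y(\tau)\le CY(0)$.
\end{proof}

\begin{theorem}[\bf Absorbing ball]\label{thm:absorbing}
Let $\theta_0\in H^1$ and $t_0=1+\log(1+\lp{\theta_0}2)$. Then the solution $t\mapsto S(t_0+t)\theta_0$ is $M_f$-bounded, and $\hn{S(t)\theta_0}2\le CM_f^4$ for all $t\ge t_0+1$.
\end{theorem}

\begin{proof}
By \eqref{eq:L2}, the $L^2$ norm of the solution at time $t_0-1$ is at most $1+\lp f\infty$. The first claim is then \eqref{eq:smoothing} with $E=1+\lp f\infty$.

For the second claim write $M=M_f$ and $\theta(t)=S(t_0+t)\theta_0$. The equation and \eqref{eq:product} give $\lp{\partial_t\theta}2\le CM^2$. Since $f$ does not depend on time, we may apply \eqref{eq:difference} to two time translates of $\theta$. This yields
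\[
\hn{\theta(t+\tau)-\theta(t'+\tau)}1\le CM^4|t-t'|\qquad\text{for }t,t'\ge0,
\]
so that $\hn{\partial_t\theta}1\le CM^4$ for almost every $t\ge1$. Now take the $H^1$ inner product of $\Lambda\theta=f-\partial_t\theta-u\cdot\nabla\theta$ with $\Lambda\theta$, and use \eqref{eq:nonlinear} with $K=CM$. For almost every $t\ge1$ we get
\[
\hn\theta2^2\le CM^4\hn\theta2+CM^{4/3}\hn\theta2^{5/3},
\]
and hence $\hn\theta2\le CM^4$. By lower semicontinuity this holds for every $t\ge1$.
\end{proof}

\begin{proposition}[\bf Backward uniqueness]\label{prop:backward}
For each $t>0$ the map $S(t)$ is injective on $H^1$.
\end{proposition}

The proof is in Appendix~\ref{app:backward}.

\begin{proof}[Proof of Theorem~\ref{thm:attractor}]
The construction is the usual one (see e.g.\ \cite{CF88}). The set
\[
\cB=\{\phi:\ \lp\phi2\le1+\lp f\infty,\ \hn\phi{3/2}\le M_f\}
\]
is convex and compact in $H^1$. By \eqref{eq:L2} and \eqref{eq:smoothing} we have $S(t)\cB\subset\cB$ for $t\ge1$, and therefore
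\begin{equation}\label{eq:nested}
S(t')\cB\subset S(t)\cB\qquad\text{whenever }t'\ge t+1 .
\end{equation}
The sets $S(n)\cB$ thus form a decreasing sequence of nonempty compact connected sets. Their intersection $\cA$ is nonempty, compact and connected, and each neighborhood of $\cA$ contains some $S(n)\cB$. A continuous map commutes with decreasing intersections of compact sets, so \eqref{eq:nested} gives $S(t)\cA=\bigcap_nS(t+n)\cB=\cA$ for $t\ge0$. With Proposition~\ref{prop:backward} and the compactness of $\cA$, this proves (i).

If $B$ is bounded in $L^2$, then $S(t)B\subset\cB$ for some $t$, by \eqref{eq:L2} and Theorem~\ref{thm:absorbing}. The attraction in (ii) follows from \eqref{eq:nested}. If $B$ is also invariant, it is at distance zero from the closed set $\cA$. Finally, (iii) follows from Theorem~\ref{thm:absorbing} and the invariance of $\cA$.
\end{proof}

\begin{remark}[\bf Two steps in the original argument]
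In the arXiv version of \cite{CTV15}, the bound on the time averages in (iii) is derived without the boundary term $T^{-1}\hn{\theta(t)}{3/2}^2$, which matters for small $T$. In the proof of backward uniqueness given there, the dissipation enters the derivative of $-\log\lp w2$ with the sign reversed. The $H^2$ bound in Theorem~\ref{thm:absorbing} and Appendix~\ref{app:backward} show that both statements are nevertheless true. They are not needed for the existence of $\cA$ or for its dimension.
\end{remark}

\section{Dimension of the attractor}\label{sec:dimension}

Let $n(r)$ be the least number of balls of radius $r$ in $H^1$ that cover $\cA$. The fractal dimension of $\cA$ is $\dim_f\cA=\limsup_{r\to0}\log n(r)/\log(1/r)$. It dominates the Hausdorff dimension. By Proposition~\ref{prop:difference}, a time step of length $\tau$ contracts all but $CM^4$ directions, and we only have to count how many pieces are needed in those directions.

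\begin{theorem}[\bf Finite dimensionality]\label{thm:dimension}
If all solutions starting in $\cA$ are $M$-bounded, then $\dim_f\cA\le CM^4$. In particular,
\[
\dim_f\cA\le CM_f^4\le e^{C(1+\lp f\infty)}+C\hn f1^4 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:absorbing} and invariance, $M=M_f$ is allowed. Assume first that $M\ge1$. Let $\tau=M^{-2}$ and $N=4c_4M^2$, and let $m\le CM^4$ be the rank of $P_N$.

Let $Z\subset\cA$ have diameter at most $r$ in $L^2$. By \eqref{eq:difference}, the set $(I-P_N)S(\tau)Z$ has $L^2$ diameter at most $c_4r/(N\tau)=r/4$. The set $P_NS(\tau)Z$ lies in an $m$-dimensional ball of radius $c_4r$. By comparing volumes, this ball is covered by at most $L=(1+16c_4)^m$ balls of radius $r/8$. Hence $S(\tau)Z$ is a union of at most $L$ subsets of $\cA$, each of $L^2$ diameter at most $r/2$.

We start from $Z=\cA$, of $L^2$ diameter $r_0$, and iterate. Since $S(\tau)\cA=\cA$, the attractor is a union of at most $L^j$ sets of $L^2$ diameter at most $2^{-j}r_0$. By \eqref{eq:difference}, the images of these sets under $S(\tau)$ have $H^1$ diameter at most $c_4M^22^{-j}r_0$, and they still cover $\cA$. Therefore $\dim_f\cA\le\log_2L\le CM^4$.

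If $M$ is below a small universal constant, then \eqref{eq:wL2} shows that $S(1)$ is a strict contraction of $\cA$ in $L^2$, so $\cA$ is a point. For the remaining $M<1$ we use the bound for $M=1$ and enlarge $C$.
\end{proof}

\begin{remark}[\bf General $\kappa$]
Suppose that $M_\cA$ bounds the $H^{3/2}$ norm on the attractor, and that $M_\cA^2$ bounds the time averages of the squared $H^2$ norm. By Remark~\ref{rem:scaling}, Theorem~\ref{thm:dimension} gives $\dim_f\cA\le C(M_\cA/\kappa)^4$. Up to the universal constant, this is the bound of \cite[Theorem 6.4]{CTV15}.
\end{remark}

\appendix

\section{Estimates for the transport term}\label{app:inequalities}

The following commutator bound is of a well-known type. We include its short proof.

\begin{lemma}[\bf Commutator]\label{lem:commutator}
Let $v$ be a divergence-free vector field, and let $w\in H^1$. Then
\[
|\la v\cdot\nabla w,\Lambda w\ra|\le C\min\Big\{\lp{\nabla v}\infty\hn w{1/2}^2,\ \ [v]_{C^{1/2}}\hn w{1/2}\hn w1\Big\}.
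\]
\end{lemma}

\begin{proof}
By mollification we may assume that $v$ and $w$ are smooth. For $0<s<1$, Parseval's identity gives a constant $\gamma_s>0$ such that
\begin{equation}\label{eq:Gagliardo}
\int_{\RR^2}\frac{\la\delta_h\phi,\delta_h\psi\ra}{|h|^{2+2s}}\,dh=\gamma_s\la\phi,\Lambda^{2s}\psi\ra .
\end{equation}
We have $\delta_h(v\cdot\nabla w)=(v\cdot\nabla_x+\delta_hv\cdot\nabla_h)\delta_hw$, and $\nabla_x\cdot v=\nabla_h\cdot\delta_hv=0$. We use \eqref{eq:Gagliardo} with $s=1/2$ and integrate by parts in $x$ and in $h$. The boundary terms on $|h|=\rho$ are $O(\min\{\rho,\rho^{-2}\})$, so
\[
\gamma_{1/2}\la v\cdot\nabla w,\Lambda w\ra=\frac32\int_{\RR^2}\frac{\la h\cdot\delta_hv,(\delta_hw)^2\ra}{|h|^5}\,dh .
\]
The first bound follows from $|\delta_hv|\le|h|\lp{\nabla v}\infty$ and \eqref{eq:Gagliardo} with $s=1/2$. The second follows from $|\delta_hv|\le|h|^{1/2}[v]_{C^{1/2}}$ and \eqref{eq:Gagliardo} with $s=3/4$, since $\hn w{3/4}^2\le\hn w{1/2}\hn w1$.
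\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonlinear}]
By mollification and \eqref{eq:product}, we may assume that $\theta$ is smooth and nonzero. By \eqref{eq:gradU:omega} we have $|\nabla_{x,r}U[\theta]|\le CKr^{-1/2}$. Integrating along the polygonal path through $(x,0)$, $(x,|h|)$, $(x+h,|h|)$ and $(x+h,0)$, we recover the classical bound $[u]_{C^{1/2}}\le CK$.

The identity $\int(\partial_j\psi)^4=-3\int\psi(\partial_j\psi)^2\partial_j^2\psi$ gives $\lp{\nabla\psi}4^2\le C\lp\psi\infty\hn\psi2$. Let $\phi$ be $\theta$ or a component of $u$, and take $\psi=\phi-J_r\phi$. Since $|\psi|\le CKr^{1/2}$ and $|\nabla J_r\phi|\le CKr^{-1/2}$, we get
\[
\lp{\nabla\phi}4^2\le CKr^{1/2}\hn\theta2+CK^2r^{-1}\le CK^{4/3}\hn\theta2^{2/3},
\]
where we chose $r=(K/\hn\theta2)^{2/3}$. The first bound in \eqref{eq:nonlinear} follows, because $\hn\theta{3/2}^2\le\lp{\nabla\theta}4\hn\theta2$. For the second, Lemma~\ref{lem:commutator} with $w=\partial_j\theta$ gives
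\begin{align*}
|\la\partial_j(u\cdot\nabla\theta),\Lambda\partial_j\theta\ra|
&\le|\la\partial_ju\cdot\nabla\theta,\Lambda\partial_j\theta\ra|+|\la u\cdot\nabla\partial_j\theta,\Lambda\partial_j\theta\ra|\\
&\le\big(\lp{\nabla u}4\lp{\nabla\theta}4+CK\hn\theta{3/2}\big)\hn\theta2\le CK^{4/3}\hn\theta2^{5/3}.\qedhere
\end{align*}
\end{proof}

\section{Backward uniqueness}\label{app:backward}

A velocity in $H^2$ need not be Lipschitz. This costs a logarithm in the growth of the Dirichlet quotient, which is harmless.

\begin{proof}[Proof of Proposition~\ref{prop:backward}]
Let $w=\theta-\tth$ with $w(0)\ne0$, and suppose that $w$ first vanishes at a time $T>0$. We work on $[T/2,T)$. There $b=1+\hn\theta2+\hn\tth2$ is square integrable and $w$ is absolutely continuous in $H^1$, by \eqref{eq:smoothing} and \eqref{eq:product}. Put
\[
z=w/\lp w2,\qquad Q=\hn z{1/2}^2\ge1,\qquad V=\lp{(\Lambda-Q)z}2,
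\]
so that $\hn z1\le Q+V$. Both $(\Lambda-Q)z$ and $u\cdot\nabla z$ are orthogonal to $z$. Hence \eqref{eq:w} gives
\[
\frac12Q'=\frac{\la\partial_tw,(\Lambda-Q)z\ra}{\lp w2}=-V^2-\la u\cdot\nabla z,\Lambda z\ra-\la\cR^\perp z\cdot\nabla\tth,(\Lambda-Q)z\ra .
\]
By \eqref{eq:product}, the last term is at most $CbQ^{1/2}V$ in absolute value. For the middle term we split $u$ at frequency $Q$. The Cauchy--Schwarz and Sobolev inequalities give
\[
\lp{\nabla P_Qu}\infty\le Cb\log(eQ),\qquad [u-P_Qu]_{C^{1/2}}\le CbQ^{-1/2}.
\]
Applying the two bounds of Lemma~\ref{lem:commutator} to the two pieces, we get $|\la u\cdot\nabla z,\Lambda z\ra|\le Cb\,(Q\log(eQ)+V)$. Young's inequality now yields
\[
Q'\le Cb^2Q\log(eQ).
\]
Thus $\log\log(eQ)$, and with it $Q$, is bounded on $[T/2,T)$. On the other hand, by \eqref{eq:w} and \eqref{eq:product},
\[
\frac d{dt}\log\lp w2=-Q-\la\cR^\perp z\cdot\nabla\tth,z\ra\ge-Q-CbQ^{1/2}.
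\]
The right side is integrable on $[T/2,T)$, which contradicts $w(T)=0$.
\end{proof}

\end{document}
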